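\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\el}{\mathfrak e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fl}{fl}

\begin{document}
\title[Folds in lattice systems]{Folds in lattice systems with interactions beyond nearest neighbours: a $\Gamma$-convergence result and the modification of boundary values}
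\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Gamma$-limit of the surface-scaled lattice energies with well $O(N)$ for which Alicandro, Lazzaroni, and Palombaro proved compactness and partial bounds. The limit is an interfacial energy on the folds of an arbitrary piecewise rigid map, and its density is given by a Dirichlet cell formula. If the potentials vanish to order $p>1$ at their minimum, the result holds in every dimension for $p<(5+\sqrt{17})/4$, in particular for harmonic springs, and in dimension two for every $p$.

The second part of the paper contains the main step: the boundary values of an optimal sequence are changed at negligible cost by deforming graphs in $\R^N\times\R^N$.
\end{abstract}
\maketitle

\section*{Introduction}
A lattice of atoms joined by springs has an energy that depends only on interatomic distances, and is therefore invariant under reflections as well as rotations. If the springs reach beyond nearest neighbours, folding the lattice along a hyperplane costs an energy proportional to the area of the fold. For a lattice of spacing $\e$ in a domain $\Om\subset\R^N$, this cost is detected by
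\[
E_\e(u)=\e^{N-1}\sum_{\xi}\sum_x\phi_\xi\Big(\frac{|u(x+\e\xi)-u(x)|}{\e}-|\xi|\Big),
\]
where $\xi$ runs through a finite set of lattice vectors. The model potential is $\phi_\xi(z)=|z|^p$ with $p>1$.

Alicandro, Lazzaroni, and Palombaro \cite{ALP} showed that sequences of bounded energy converge to piecewise rigid maps, possibly with infinitely many pieces. They bounded any $\Gamma$-limit $E$ by
\[
\int_{J_{\nabla u}}g_1(\nu)\,d\HH\le E(u)\le\int_{J_{\nabla u}}g_2(\nu)\,d\HH ,
\]
the second inequality being restricted to polyhedral jump sets. The density $g_1$ is defined through sequences converging to a single fold, and $g_2$ through minimum problems with that fold as boundary datum. They left the computation of the $\Gamma$-limit open and singled out two obstacles: the equality $g_1=g_2$, and the passage from polyhedral to general jump sets.

We remove the second obstacle for all $N$ and $p$, and the first one whenever
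\begin{equation}\label{range}
N=2\qquad\text{or}\qquad p<p_*:=\frac{5+\sqrt{17}}4=2.28\ldots
\end{equation}
Under \eqref{range} we thus obtain the full $\Gamma$-limit, on every bounded Lipschitz domain (Theorem \ref{thm:main}). The exponent $p$ concerns only the behaviour of the potentials at their minimum, so that potentials with a non-degenerate minimum and polynomial growth of any order at least two are covered in every dimension. For $N\ge3$ and $p\ge p_*$ we do not decide whether $g_1=g_2$.

The modification of boundary values is also the central difficulty in the theory of solid-solid phase transitions. Without frame indifference it was treated in \cite{CFL}. With frame indifference it was carried out in dimension two by Conti and Schweizer \cite{CS}, and for a planar lattice model in \cite{KLR}. In higher dimension, Davoli and Friedrich \cite{DF} obtained a $\Gamma$-limit after adding an anisotropic penalisation; see \cite{DDFS} for a recent account. For general lattice models in arbitrary dimension, compactness was proven in \cite{KLLR}. To our knowledge the $\Gamma$-limit of $E_\e$ has not been identified before in any dimension.

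For $N\ge3$ a cut-off region cannot in general avoid thin pleats, that is, pairs of nearby folds. Interpolating across a pleat costs its volume, which may be much larger than its area. We therefore act on the graph of $u$ instead of its values. The condition $\nabla u\in O(N)$ says that the form $|dx|^2-|du|^2$ vanishes on the graph. This property is preserved by Lorentz boosts, which make pleats thinner while keeping them isometric, and a boost of variable strength takes the graph to that of an exact fold. The coordinates $x\pm u$ that we use go back to Minty \cite{Minty}, and the Lorentz symmetry of the scalar eikonal equation was used in \cite{ACMK} to describe smectic textures. The construction requires a sequence that converges to the fold at a definite rate, which we extract by following an optimal sequence down through the scales.

Section \ref{sec:1} contains the statement of the main result, a rigidity estimate, and the lower and upper bounds. Section \ref{sec:2} is devoted to the modification of boundary values.

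\subsection*{Notation}
For $BV$ functions and Caccioppoli partitions we follow \cite{AFP}. We write $x=(x',x_N)$, and denote by $B_r$ and $B'_r$ balls in $\R^N$ and $\R^{N-1}$. We set $O_1:=SO(N)$, $O_{-1}:=O(N)\setminus SO(N)$, $J:=\mathrm{diag}(1,\dots,1,-1)$, and $\Phi(t):=\min\{t,t^p\}$; note that $\Phi$ is comparable to a convex function. An isometry is an affine map with gradient in $O(N)$. For a unit vector $\nu$ let
\[
u_\nu(x):=x+2\max\{-x\cdot\nu,0\}\,\nu .
\]
A \emph{single fold} is a map $\iota\circ u_\nu(\cdot-x_0)$ with $\iota$ an isometry. Dyadic numbers are integer powers of two. The positive constants $c$ and $C$ may vary from line to line.

\section{The $\Gamma$-limit of the surface-scaled energies}\label{sec:1}
Let $N\ge2$ and $\Lambda=H\Z^N$ with $\det H>0$. We triangulate $\R^N$ by the image under $H$ of the Kuhn decomposition, which divides each unit cube into $N!$ simplices around its main diagonal. Let $\mathcal B\subset\Lambda\setminus\{0\}$ be a finite set containing the edges of the simplices and the vectors that join the opposite vertices of two simplices with a common facet. We assume that, for some $1<p\le\bar p<\infty$,
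\[
c\,(|z|^p+|z|^{\bar p})\le\phi_\xi(z)\le C(|z|^p+|z|^{\bar p})\qquad\text{for }\xi\in\mathcal B,\ z\in\R .
\]
The energy of \cite{ALP} is the case $\phi_\xi(z)=|z|^p$, after the substitution $x\mapsto Hx$.

A \emph{lattice map of mesh $\e$} is a map $u$ from a translate of $\e\Lambda$ to $\R^N$, identified with its piecewise affine interpolation. A bond $(x,x+\e\xi)$, $\xi\in\mathcal B$, has elongation $\el:=|u(x+\e\xi)-u(x)|/\e-|\xi|$ and energy $\e^{N-1}\phi_\xi(\el)$. We denote by $E_\e(u;A)$ the energy of the bonds with both ends in $A$, and by $\mu[u](A)$ that of the bonds starting in $A$. Given a bounded open Lipschitz set $\Om$, we let $E_\e(u):=E_\e(u;\Om_\e)$ for maps on $\e\Lambda$, where $\Om_\e$ is the union of the closed lattice cells meeting $\Om$. To a lattice map we associate
\[
s:=1\text{ where }\det\nabla u\ge0,\quad s:=-1\text{ elsewhere},\qquad d:=\dist(\nabla u,O_s).
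\]
Let $\RR(\Om)$ be the set of $u\in W^{1,\infty}(\Om;\R^N)$ that coincide with an isometry $\iota_i$ on each element of some Caccioppoli partition. We take the $\iota_i$ distinct, so that $J_{\nabla u}$ is the union of the reduced boundaries, up to a negligible set. We shall use the following results, also on subdomains.

\begin{theorem}[{\cite[Lemmas 1.2 and 1.3, Theorem 1.6]{ALP}}]\label{thm:ALP}
Every lattice map of mesh $\e$ satisfies
\begin{equation}\label{coerc}
\frac1\e\int_Ad^p\,dx+|Ds|(A)\le C\mu[u](A+B_{C\e}).
\end{equation}
If $\e\to0$ and $E_\e(u_\e)$ is bounded, then, up to a subsequence and to additive constants, $u_\e$ converges in $W^{1,p}(\Om;\R^N)$ to an element of $\RR(\Om)$.
\end{theorem}

Let $P_\nu$ be an open parallelepiped centred at $0$, with two faces orthogonal to $\nu$ and $\HH(P_\nu\cap\nu^\perp)=1$. In our variables the densities of \cite{ALP} are
\begin{align*}
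g_1(\nu)&:=\inf\big\{\liminf_nE_{\e_n}(u_n;P_\nu):\ \e_n\to0,\ u_n\to u_\nu\text{ in }W^{1,p}(P_\nu;\R^N)\big\},\\
g_2(\nu)&:=\liminf_{T\to\infty}T^{1-N}\inf\big\{E_1(u;TP_\nu):\ u=u_\nu\text{ near }\partial(TP_\nu)\big\}.
\end{align*}
The boundary condition is imposed in a layer of fixed width containing the inner end of every bond that leaves $TP_\nu$. We can now state our main result.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Assume \eqref{range}. Then $g_1=g_2=:g$. This function is positive, continuous, and independent of the choice of $P_\nu$. As $\e\to0$, the functionals $E_\e$ $\Gamma$-converge, both in $L^1(\Om;\R^N)$ and in $W^{1,p}(\Om;\R^N)$, to
\[
E(u):=\int_{J_{\nabla u}}g(\nu_{\nabla u})\,d\HH\quad\text{if }u\in\RR(\Om),\qquad E(u):=+\infty\quad\text{otherwise.}
\]
Without \eqref{range}, the $\Gamma$-limsup is at most $\int_{J_{\nabla u}}g_2(\nu_{\nabla u})\,d\HH$ for every $u\in\RR(\Om)$.
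\end{theorem}

\subsection{Rigidity in the presence of few folds}
We recall the estimate of Friesecke, James, and M\"uller \cite[Theorem 3.1]{FJM}, in its $L^p$ form: if $B$ is a ball, $p>1$, and $u\in W^{1,p}(B;\R^N)$, then
\begin{equation}\label{FJM}
\min_{Q\in SO(N)}\|\nabla u-Q\|_{L^p(B)}\le C(N,p)\|\dist(\nabla u,SO(N))\|_{L^p(B)}.
\end{equation}

We shall also need a substitute for the inverse of a non-injective map. Let $X\colon D\to O$ be a proper map of degree one between bounded open sets, locally Lipschitz with bounded gradient. For a bounded function $h$ on $D$ set
\[
X_*h(\xi):=\sum_{x\in X^{-1}(\xi)}h(x)\sgn\det\nabla X(x).
\]
Then $X_*1=1$ a.e. For $\varphi\in C_c^\infty(O)$, the area formula gives $\int X_*h\,\nabla\varphi=\int h\,\nabla(\varphi\circ X)\adj\nabla X$. Integrating by parts by means of the Piola identity, we obtain
\begin{align}
D(X_*h)(A)&=\int_{X^{-1}(A)}\nabla h\,\adj\nabla X\,dx&&\text{for }h\in W^{1,1},\ A\text{ Borel},\label{push1}\\
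|D(X_*h)|(A)&\le C\|\nabla X\|_\infty^{N-1}|Dh|(X^{-1}(A))&&\text{for }h\in BV,\ A\text{ open},\label{push2}
\end{align}
where \eqref{push2} follows from \eqref{push1} by approximation.

The next lemma is a variant of the two-well estimates of \cite{CS,ChC,JL}. The method, which finds many pairs of points whose distance is preserved by means of degree theory, is taken from those papers.

\begin{lemma}\label{lem:rig}
Let $A'\Subset A$ be bounded connected open sets. There are $\eta,C>0$ with the following property. Let $u\in BV(A;\R^N)$ and $s\in BV(A;\{\pm1\})$ with $|Ds|(A)\le\eta$, and let $d:=\dist(\nabla u,O_s)$. Then there is an isometry $\iota$ such that
\[
\|u-\iota\|_{L^1(A')}\le C\DD,\qquad\DD:=\int_Ad\,dx+|D^su|(A).
\]
If $u$ is Lipschitz, then also $\|u-\iota\|_{L^p(A')}\le C\|d\|_{L^p(A)}$.
\end{lemma}

\begin{proof}
Using chains of overlapping balls, it suffices to take $A=B_6$ and to prove the first estimate on $B_1$ and the second on $B_{1/2}$. If $\DD\ge\eta$, the first one follows from the Poincar\'e inequality. Otherwise, Lipschitz truncation \cite[Section 6.6]{EG} changes $u$ by at most $C\DD$ in $BV$ and allows us to assume that $u$ is $C$-Lipschitz.

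We write $o(1)$ for quantities that vanish with $\eta$. By the isoperimetric inequality and \eqref{FJM}, after composing $u$ with an isometry we have $\|u-\mathrm{id}\|_\infty=o(1)$ and $|F|=o(1)$, where $F:=\{s=-1\}$. Almost every point of $F\cap B_4$ is the centre of a ball of radius less than one that is half filled by $F$. By the isoperimetric inequality and Vitali's lemma, $u$ therefore maps almost all of $F\cap B_4$ into a union $\Sigma$ of balls with $\sum_ir_i^{N-1}=o(1)$.

Restrict $u$ to $B_4\cap u^{-1}(B_3)$, where it is proper of degree one, and let $\xi:=u_*\mathrm{id}$. Outside $F$ we have $|\adj\nabla u\,e|\le\det\nabla u+Cd$ for every unit vector $e$. By \eqref{push1},
\[
|D_e\xi|(S)\le|S|+C\int_{u^{-1}(S)}d\,dx\qquad\text{for Borel sets }S\subset B_3\setminus\Sigma .
\]
Slicing in every direction, we obtain
\[
\iint\big(|\xi(y)-\xi(\tilde y)|-|y-\tilde y|\big)_+\,dy\,d\tilde y\le C\DD ,
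\]
where the integral is over the pairs in $B_2$ lying on a line that misses $\Sigma$. The other pairs have measure $o(1)$. The same bound holds for $u$ on $B_4\times B_4$, because
\begin{equation}\label{seg}
|u(x)-u(\tilde x)|\le|x-\tilde x|+\int_{[x,\tilde x]}d .
\end{equation}
Almost every $y\in B_2$ outside $\Sigma\cup u(\{d\ge1/2\})$ has only preimages with positive Jacobian, hence exactly one, namely $\xi(y)$. By Chebyshev's inequality, all pairs outside a set of measure $o(1)$ thus satisfy
\[
u(\xi(y))=y,\qquad u(\xi(\tilde y))=\tilde y,\qquad\big||\xi(y)-\xi(\tilde y)|-|y-\tilde y|\big|\le\eta^{-1/2}\DD .
\]
By Fubini's theorem we find $y_0,\dots,y_N$ near the vertices of a fixed simplex such that this holds for all pairs $(y_i,y_j)$, and for all $(y_i,y)$ with $y$ outside a set of measure $o(1)$. A point is a Lipschitz function of its distances from the $y_i$. Hence there is an isometry $\iota$ with $|u-\iota|\le C\eta^{-1/2}\DD$ on a set $G\subset B_2$ with $|B_2\setminus G|=o(1)$. We now fix $\eta$ small.

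Let $w:=\iota^{-1}\circ u-\mathrm{id}$ and $x\in B_1$. By \eqref{seg},
$w(x)\cdot\frac{x-\tilde x}{|x-\tilde x|}\le|w(\tilde x)|+\int_{[x,\tilde x]}d$.
Averaging over those $\tilde x\in G$ for which the left-hand side is at least $|w(x)|/2$, we get
\[
|w(x)|\le C\int_G|w|+C\int_{B_2}\frac{d(z)}{|x-z|^{N-1}}\,dz .
\]
This gives the first estimate. The same inequality for the untruncated map, with $G=B_1$ and $x\in B_{1/2}$, then gives the second.
\end{proof}

\subsection{Structure of the limiting deformations}
For piecewise $C^1$ maps, the convexity of the rigid pieces was observed in \cite{DMP}. In our setting it replaces the approximation by polyhedral jump sets.

\begin{lemma}\label{lem:struct}
Let $u\in\RR(\Om)$. For every isometry $\iota$ and every convex open set $A\subset\Om$, the set $\{u=\iota\}\cap A$ is convex. Moreover, $\HH$-a.e.\ point of $J_{\nabla u}$ is the centre of a ball in which $u$ is a single fold.
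\end{lemma}

\begin{proof}
The map $u$ is $1$-Lipschitz in $A$, so it is affine on every segment whose length it preserves. This proves the first claim. For the second we work in a ball, where $J_{\nabla u}$ is covered, up to a negligible set, by the intersections $K_i\cap K_j$ of the convex sets $K_i=\{u=\iota_i\}$ of positive measure. Such an intersection is a convex subset of a hyperplane. Thus $\HH$-almost all of its points are centres of $(N{-}1)$-dimensional discs contained in it. At such a point $K_i$ contains a half-ball and $K_j$ contains the opposite one. Finally, two distinct isometries that agree on a hyperplane differ by the reflection across it.
\end{proof}

\subsection{Lower and upper bounds}
Let $C_\nu$ be the open cylinder centred at $0$ with axis $\nu$, radius one, and height two. From now on $g$ denotes the function
\[
g(\nu):=\frac1{|B'_1|}\inf\big\{\liminf_n\mu[u_n](C_\nu):\ u_n\to u_\nu\text{ in }L^1(C_\nu;\R^N)\big\},
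\]
the infimum being over lattice maps with mesh tending to zero. The next statement is essentially \cite[Proposition 1.8]{ALP}.

\begin{proposition}[Lower bound]\label{prop:low}
The function $g$ is even, lower semicontinuous, and bounded between positive constants. Let $u_n$ be lattice maps with mesh tending to zero and bounded energy in an open set $A$. If $u_n\to u$ in $L^1_{\rm loc}(A;\R^N)$, then
\[
\liminf_n\mu[u_n](A)\ge\int_{J_{\nabla u}\cap A}g(\nu_{\nabla u})\,d\HH .
\]
\end{proposition}

\begin{proof}
Let $\mu$ be a weak* limit of $\mu[u_n]$. If $u$ is a single fold near $x\in J_{\nabla u}$, with normal $\nu$, the definition of $g$ and scaling give $\mu(x+r\overline C_\nu)\ge g(\nu)|B'_r|$ for small $r$. The inequality follows from Lemma \ref{lem:struct} by differentiation of measures. Applied to a diagonal sequence, it gives the lower semicontinuity. Evenness follows from the invariance under $O(N)$, the bound from below from Theorem \ref{thm:ALP} and the lower semicontinuity of the perimeter, and the bound from above by testing with $u_\nu$.
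\end{proof}

\begin{definition}\label{def:att}
A number $a$ is \emph{attainable} for $\nu$ if the following holds for every $\delta>0$. There are an open parallelepiped $K$ centred at $0$ with two faces orthogonal to $\nu$, a compact set $K_0\subset K$, and lattice maps $b_n$ of mesh $\e_n\to0$, equal to $u_\nu$ at the lattice points outside $K_0$, such that, with $S:=\HH(K\cap\nu^\perp)$,
\[
\HH(\nu^\perp\cap K\setminus K_0)\le\delta S,\qquad\limsup_n\mu[b_n](K)\le(a+\delta)S .
\]
\end{definition}

Taking $K_0=\overline P_\nu$ and $K$ slightly larger, we see that $g_2(\nu)$ is attainable.

\begin{proposition}[Upper bound]\label{prop:up}
\textup{(i)} If $a$ is attainable for $\nu$, then $g_1(\nu)\le a$, $g_2(\nu)\le a$, and $\limsup_{\tilde\nu\to\nu}g(\tilde\nu)\le a$. The lower limit defining $g_2$ is a limit.

\textup{(ii)} For every $u\in\RR(\Om)$ there are lattice maps $u_\e$ on $\e\Lambda$ with $u_\e\to u$ in $W^{1,p}(\Om;\R^N)$ and $\limsup_\e E_\e(u_\e)\le\int_{J_{\nabla u}}g_2(\nu_{\nabla u})\,d\HH$.
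\end{proposition}

\begin{proof}
(i) Fix $\delta$ and the objects of Definition \ref{def:att}. Let $\varphi\in C_c^\infty(K)$ be equal to one near $K_0$. Every translate of $\e_n\Lambda$ differs from the lattice of $b_n$ by some $\tau=O(\e_n)$. For $|\tilde\nu-\nu|\le\e_n^2$ consider on it the map
\[
u_{\tilde\nu}+\varphi\,\big(b_n(\cdot-\tau)-u_{\tilde\nu}\big).
\]
Where $\varphi\ne1$, the elongations are bounded, and they are $O(\e_n)$ at distance more than $C\e_n$ from $\nu^\perp$. For large $n$ the energy in $\overline K$ is thus at most $(a+C\delta)S$, uniformly in $\tau$ and $\tilde\nu$. Fix such an $n$.

Let $A\ni0$ be bounded, open, and convex, and let a translate of $\e\Lambda$ be given. Tile $\tilde\nu^\perp$ with copies of $K$, slightly rotated and scaled by $\e/\e_n$. Use the corresponding rescaled map in the copies contained in a large compact subset of $A$, and $u_{\tilde\nu}$ elsewhere. The resulting maps are equi-Lipschitz, equal $u_{\tilde\nu}$ near $\partial A$, and converge to $u_{\tilde\nu}$ in $W^{1,p}$ as $\e\to0$. Their energy in $A$ has upper limit at most $(a+C\delta)\HH(A\cap\tilde\nu^\perp)$. The choices $A=P_\nu$ and $A=C_{\tilde\nu}$ give the three inequalities. With $a=g_2(\nu)$ we also get the existence of the limit.

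(ii) To each lattice point $x\in\Om_\e$ we assign $x^*\in\Om$ with $\dist(x^*,\partial\Om)\ge\e$ and $|x-x^*|\le C\e$, taking $x^*=x$ if possible. Let $u^0_\e(x):=\iota(x)$ if $u$ coincides with an isometry $\iota$ near $x^*$, and $u_\e^0(x):=u(x^*)$ otherwise. Since $\Om$ is Lipschitz, the points assigned to the ends of a bond starting at $x$ are joined by a chain of boundedly many balls of radius $c\e$ whose doubles lie in $\Om\cap B_{C\e}(x)$. Hence all elongations are bounded. If $\HH(J_{\nabla u}\cap B_{C\e}(x))\le c\e^{N-1}$, Lemma \ref{lem:rig} with $s=\det\nabla u$ and $\DD=0$ shows that $u$ is one isometry along the chain, so the bond has zero energy. Consequently
\begin{equation}\label{rough}
E_\e(u_\e^0;A\cap\Om_\e)\le C\HH\big(J_{\nabla u}\cap(A+B_{C\e})\big)\qquad\text{for every set }A .
\end{equation}
By Lemma \ref{lem:struct} and the Besicovitch covering theorem, there are finitely many disjoint closed balls, centred on $J_{\nabla u}$, in which $u$ is a single fold and which cover $J_{\nabla u}$ up to measure $\delta$. In these balls we replace $u_\e^0$ by the maps of (i) with $a=g_2(\nu)$. By \eqref{rough} the remaining energy has upper limit at most $C\delta$. The maps converge uniformly to $u$, hence in $W^{1,p}$ by Theorem \ref{thm:ALP}. A diagonal argument concludes the proof.
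\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:low} and \ref{prop:up}(i) give $g\le g_1\le g_2$. Under \eqref{range}, $g(\nu)$ is attainable by Theorem \ref{thm:mod} below. Hence $g_2\le g$, and $g$ is also upper semicontinuous. The remaining assertions follow from Theorem \ref{thm:ALP} and Propositions \ref{prop:low} and \ref{prop:up}(ii).
\end{proof}

\section{Modification of the boundary values}\label{sec:2}
This section is devoted to the following result.

\begin{theorem}\label{thm:mod}
Under \eqref{range}, $g(\nu)$ is attainable for every $\nu$.
\end{theorem}

Rotating the lattice, we assume $\nu=e_N$. We write $g=g(e_N)$, $\Pi:=\{x_N=0\}$, $u_0(x):=(x',|x_N|)$, and
\[
C_r(q):=q+rC_{e_N},\qquad A_r^\pm(q):=q+r\big\{|x'|<\tfrac12,\ \tfrac18<\pm x_N<\tfrac12\big\}.
\]
The centre is omitted when it is $0$. The distance of a map $u$ from a horizontal fold through $q$ is measured by
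\[
\fl(q,r):=r^{-N-1}\min_{b\in\R^N}\int_{C_r(q)}|u(x)-u_0(x-q)-b|\,dx .
\]

\subsection{Choice of an optimal sequence}
We first show that a fold of almost minimal energy cannot split.

\begin{lemma}\label{lem:flat}
\textup{(i)} For every $\delta>0$ there is $\theta>0$ such that, if $u$ has mesh at most $\theta r$ and $\fl(q,r)\le\theta$, then
$\mu[u](C_r(q)\cap\{|x_N-q_N|<\delta r\})\ge(g-\delta)|B'_r|$.

\textup{(ii)} There is $\theta_0>0$ with the following property. Let $u_n$ have mesh tending to zero, $\fl(0,1)\le\theta_0$, and $\mu[u_n](C_1)\le(g+\theta_0)|B'_1|$. If $u_n\to u$ in $L^1_{\rm loc}(C_1;\R^N)$, then $u$ is a single fold in $C_{3/4}$.
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{prop:low} by contradiction. For (ii) fix a small $\delta$. If $\theta_0$ is small, then by (i) and Proposition \ref{prop:low} the measure of $J_{\nabla u}\cap\{|x_N|>\delta\}$ is as small as we wish. By Lemma \ref{lem:rig}, $u$ equals an isometry $\iota^\pm$ on $C_{1-\delta}\cap\{\pm x_N>2\delta\}$. These isometries are distinct, since their gradients are close to $I$ and $J$. The sets $K^\pm:=\{u=\iota^\pm\}$ are convex and have disjoint interiors.

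Over $B'_{1-\delta}$, the lower boundary of $K^+$ is the graph of a convex function $k^+$ and the upper boundary of $K^-$ is the graph of a concave function $k^-$, with $-2\delta\le k^-\le k^+\le2\delta$. On $B':=B'_{1-\sqrt\delta}$ their slopes are $O(\sqrt\delta)$. Both graphs lie in $J_{\nabla u}$ up to negligible sets. By Proposition \ref{prop:low} and the lower semicontinuity of $g$,
\[
(g-o(1))\big(|B'|+|B'\cap\{k^+>k^-\}|\big)\le(g+\theta_0)|B'_1|\qquad\text{as }\delta\to0 .
\]
Hence the convex set $\{k^+\le k^-\}$ fills most of $B'$, and therefore contains $B'_{3/4}$. There $k^+=k^-$ is affine, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:opt}
There are lattice maps $u_n$ of mesh $\e=\e_n\to0$ such that, with $\mu_n:=\mu[u_n]$:
\begin{itemize}
\item[(a)] $u_n\to u_0$ in $L^1_{\rm loc}(\R^N;\R^N)$, and $\mu_n$ converges locally weakly* to $g\HH|_\Pi$;
\item[(b)] $\int_F|u_n-u_0|^p\,dx=o(\e)$ for every compact set $F$ disjoint from $\Pi$;
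\item[(c)] every point of $\Pi$ is the limit of points $q=q_n$ with $|q_N|+|u_n(q)-(q',0)|=o(\e^{1/p})$ and such that, uniformly for $\e|\log\e|\le r\le1$,
\begin{gather}
\mu_n(C_r(q))\le Cr^{N-1},\quad
\mu_n(\{|x'-q'|<r<|x_N-q_N|<10\})=o(1)\,r^{N-1},\label{col}\\
\fint_{A_r^\pm(q)}|u_n-u_n(q)-u_0(\cdot-q)|\,dx\le o(1)\,\e^{1/p}r^{1-1/p}+C\e|\log\e|^N.\label{cone}
\end{gather}
\end{itemize}
\end{proposition}

\begin{proof}
Rescale a sequence that realises $g$. We obtain maps $u$ of mesh one (we omit the index $n$) and numbers $T\to\infty$ with $\beta:=\fl(0,T)\to0$ and $\mu[u](C_T)/|B'_T|\to g$. Let $\mu'$ be the projection onto $\R^{N-1}$ of the restriction of $\mu[u]$ to $C_T$. By Proposition \ref{prop:low}, after rescaling by $T$ it converges to $g$ times the Lebesgue measure. Choose dyadic numbers $L\to\infty$ with $L/T\to0$ and $\beta L^{1/p}\to0$.

Fix a small $\eta>0$. For $y\in Y:=B'_{T/2}$, let $r(y)$ be the least dyadic $r\ge\frac12\log L$ such that
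\begin{equation}\label{dens}
\mu'(B'_\varrho(y))\le(g+\eta)|B'_\varrho|\qquad\text{for all dyadic }\varrho\in(r,T/4].
\end{equation}
Then $r(y)=o(T)$ uniformly. We call $y$ \emph{good} if $r(y)<\log L$. If $y$ is not good, the inequality in \eqref{dens} fails for $\varrho=r(y)$.

\emph{Step 1: there are points $q(y)$ with $q(y)'=y$ such that}
\begin{equation}\label{flat}
\sup\{\fl(q(y),r):\ y\in Y,\ r(y)\le r\le T/16\}\to0 .
\end{equation}
Fix a small $\theta$. We claim that for large $n$, every $y$, and every dyadic $r\in[r(y),T/4]$, there is $q_r$ with $q_r'=y$, $\fl(q_r,r)\le\theta$, and $|q_r-q_{2r}|\le C\theta r$. At the largest scale we take $(y,0)$. Suppose that, along a subsequence, the construction cannot be continued at some scale $r$.

At each dyadic scale $\varrho\ge2r$, by \eqref{dens} and Lemma \ref{lem:flat}(i), the energy in $C_\varrho(q_\varrho)$ outside the central slab of half-width $\varrho/32$ is at most $\sigma\varrho^{N-1}$, where $\sigma$ is small with $\eta$ and $\theta$. Lemma \ref{lem:rig} and \eqref{coerc} provide isometries $\iota_\varrho^\pm$ with
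\begin{equation}\label{fit}
\fint_{A^\pm_\varrho(q_\varrho)}|u-\iota^\pm_\varrho|\,dx\le C\sigma^{1/p}\varrho^{1-1/p}.
\end{equation}
The sets belonging to consecutive scales overlap. Summing a geometric series from the largest scale, we get
\begin{equation}\label{drift}
|\nabla\iota^+_\varrho-I|+|\nabla\iota^-_\varrho-J|\le C\sigma^{1/p}\varrho^{-1/p}+C\beta .
\end{equation}
Now rescale $C_{2r}(q_{2r})$ to $C_1$. Since $r\to\infty$, Theorem \ref{thm:ALP} and Lemma \ref{lem:flat}(ii) show that a subsequence converges in $C_{3/4}$, up to constants, to a single fold. By \eqref{fit} and \eqref{drift} its gradients are $I$ and $J$. So the fold is horizontal, and its height is $O(\theta)$. This provides $q_r$ for large $n$, a contradiction. Setting $q(y):=q_{r(y)}$ and letting $\theta\to0$ slowly, we obtain \eqref{flat}.

\emph{Step 2: the points that are not good have measure $o(T^{N-1})$.}
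By Vitali's lemma they are covered by balls $5B_j$, where the balls $B_j=B'_{r(y_j)}(y_j)$ are disjoint and $\mu'(B_j)>(g+\eta)|B_j|$. Let $S:=\sum_j|B_j|$. For small $t>0$ define
\[
\varrho(x):=t\inf_{y\in Y}\big(r(y)+|x-y|\big),\qquad G:=Y\setminus\bigcup_j(1+3t)B_j .
\]
The function $\varrho$ is $t$-Lipschitz, tends to infinity, and is $o(T)$, uniformly on $Y$. By \eqref{flat}, used for a point $y$ that almost attains the infimum, and by Lemma \ref{lem:flat}(i),
\[
\mu'(B'_{\varrho(x)}(x))\big/|B'_{\varrho(x)}|\ge g-o(1)\qquad\text{for }x\in Y.
\]
For $x\in G$ these balls miss every $B_j$. Integrating over $G$ and using the Lipschitz bound on $\varrho$, we find
\[
(g-o(1))\big(|Y|-(1+Ct)S\big)\le(1+Ct)\big((g+o(1))|Y|-(g+\eta)S\big).
\]
Thus $\eta S\le(Ct+o(1))T^{N-1}$, and $t$ is arbitrary.

\emph{Step 3: conclusion.}
Let now $\eta\to0$ so slowly that Step 2 remains true. For good $y$ and $q=q(y)$, \eqref{dens}, \eqref{flat}, and Lemma \ref{lem:flat}(i) show that, for $\log L\le\varrho\le T/32$, the energy above $B'_\varrho(y)$ is $O(\varrho^{N-1})$, and that only $o(1)\varrho^{N-1}$ of it lies outside $\{|x_N-q_N|<\varrho/32\}$. Hence \eqref{fit} and \eqref{drift} hold with the fixed centre $q$ and with $\sigma=o(1)$. At the scale $\log L$ the oscillation of $u$ is at most $C(\log L)^N$, by the energy bound. Summing \eqref{fit} from this scale upwards gives
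\[
|\iota^\pm_\varrho(q)-u(q)|\le o(1)\varrho^{1-1/p}+C(\log L)^N .
\]
Since $\beta=o(L^{-1/p})$, after rescaling by $\e:=1/L$ we have \eqref{col} and \eqref{cone} at all these points $q$.

By Step 2 and the maximal theorem, there is a good $y_0\in B'_{T/4}$ at which the maximal function of the set of non-good points is $o(1)$. Define $u_n(x):=\e\big(u(q(y_0)+x/\e)-u(q(y_0))\big)$. In the new variables the good points become dense in $\R^{N-1}$. By \eqref{flat}, $u_n\to u_0$. Any limit of $\mu_n$ is at least $g\HH|_\Pi$, and \eqref{dens} forces equality. This is (a).

Away from $\Pi$ the energy vanishes, so Lemma \ref{lem:rig} approximates $u_n$ on each side by an isometry, with error $o(\e^{1/p})$ in $L^p_{\rm loc}$. By \eqref{cone} with $q=0$ and $r=1$, this isometry can be replaced by $u_0$. This is (b).

Finally, let $q$ correspond to a good point with $q'$ bounded. By Lemma \ref{lem:flat}(i), $C_r(q)$ carries energy at least $cr^{N-1}$ for every fixed $r$. By (a) and \eqref{dens} at $y_0$, all the energy above a bounded set concentrates on $\Pi$. Thus $q_N\to0$. Comparing (b) with \eqref{cone} on $A_1^\pm(q)$ gives $u_n(q)=q+o(\e^{1/p})$ and $u_n(q)=Jq+o(\e^{1/p})$, which completes (c).
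\end{proof}

Near $\Pi$ we control the vertical displacement only in a degenerate sense. For a displacement $w$ we set
\[
\Xi[w]:=|w'|+|w_N|\min\{1,|x_N|+|w_N|\},
\]
which is a Lipschitz function of $w$.

\begin{lemma}\label{lem:near}
The maps of Proposition \ref{prop:opt} satisfy $\int_K\Xi[u_n-u_0]^p\,dx=o(\e)$ for every bounded set $K$.
\end{lemma}

\begin{proof}
Let $w:=u_n-u_0$, fix a small $\delta$, and let $Z=Q\times(-\delta,\delta)$, where $Q$ is a cube of side $\delta$ and centre $z$. Take points $q^j$ as in (c), converging to the points $(z\pm2N\delta e_i,0)$, $i<N$. For $x\in Z$ let $B:=B_\delta(4\delta\sgn(x_N)e_N)$ and
\[
h(x):=\sum_j\Big(\int_{[q^j,x]}d+|q^j_N|+|u_n(q^j)-((q^j)',0)|\Big)+\fint_B\Big(\int_{[x,x+b]}d+|w(x+b)|\Big)db .
\]
We claim that $\Xi[w]\le Ch$ a.e.\ in $Z$. With $\tilde b:=(b',|b_N|)$, \eqref{seg} gives $-w(x)\cdot\tilde b/|b|\le|w(x+b)|+\int_{[x,x+b]}d$. Averaging over $B$, we get $w_N\ge-Ch$. Next, \eqref{seg} gives $|u_n(x)-((q^j)',0)|\le|x-((q^j)',0)|+h$. If $h\ge\delta$, this implies $|w|\le Ch$. Otherwise we square it and obtain
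\[
2w'\cdot(x-q^j)'+w_N(2|x_N|+w_N)\le C\delta h\qquad\text{for all }j.
\]
The second term is at least $-C\delta h$, and for some $j$ the first is at least $c\delta|w'|$. Hence $|w'|\le Ch$ and $w_N(2|x_N|+w_N)\le C\delta h$. Together with $w_N\ge-Ch$, this proves the claim.

By Minkowski's inequality, \eqref{coerc}, and \eqref{col},
\[
\Big\|\int_{[q^j,\,\cdot\,]}d\,\Big\|_{L^p(Z)}\le C\delta\int_0^1\big(t^{-N}\e(t\delta)^{N-1}\big)^{1/p}dt+o(\e^{1/p}).
\]
The last term accounts for the ball of radius $\e|\log\e|$ around $q^j$, where $d\le C|\log\e|^N$. Using (a), (b), and (c) for the other terms of $h$, we get $\int_Zh^p\le C\delta^{p+N-1}\e+o(\e)$. Summing over the cubes and using (b) in $\{|x_N|\ge\delta\}$, we find $\limsup_n\e^{-1}\int_K\Xi[w]^p\le C_K\delta^p$.
\end{proof}

\subsection{Truncation}
We record the form of the standard Lipschitz truncation that we need.

\begin{lemma}\label{lem:trunc}
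Let $K\Subset K'$ be open boxes and let $u_n$ be lattice maps of mesh $\e\to0$. Suppose that the bonds starting in $K'$ are split into two families, the first with energy at most $a$, the second with $\e^{N-1}\sum\Phi(|\el|)\le b$. For every $j\in\mathbb N$ there are $C_j$-Lipschitz lattice maps $v_n$ with
\[
\mu[v_n](K)\le(1+C/j)\,a+C_jb\qquad\text{for large }n,
\]
where the constants do not depend on the boxes. Moreover:
\begin{itemize}
\item[(i)] if $u_n=u_0$ at the lattice points outside a compact set $F$, then $v_n=u_n$ near $\overline K$ outside any given neighbourhood of $F$, for large $n$;
\item[(ii)] if the second family is empty, then $\int_K|u_n-v_n|^p=o(\e)$ and, for $A\subset K$, $\mu[v_n](A)\le C\mu[u_n](A+B_{o(1)})$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in an intermediate box. For $M$ larger than a fixed constant let $f_M:=|\nabla u_n|\,1_{\{|\nabla u_n|>M\}}$. A simplex on which $f_M\ne0$ has an edge with $|\el|\ge c|\nabla u_n|$. Hence
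\[
M^{\bar p-1}\e^{-1}\int f_M\,dx\le a_M+CM^{\bar p-1}b,\qquad\text{where}\quad\sum_{M\text{ dyadic}}a_M\le Ca ,
\]
because $\bar p>1$. Among the first $j$ dyadic values we choose $M$ with $a_M\le Ca/j$. Call a lattice point bad if the maximal function of $f_M$ exceeds $M$ there. The map $u_n$ is $CM$-Lipschitz on the remaining points, and we let $v_n$ be a Lipschitz extension from them.

By Vitali's lemma, the bad points are covered by balls $5B_i$, where the $B_i$ are disjoint, have radii between $c\e$ and $o(1)$, and satisfy $|B_i|\le M^{-1}\int_{B_i}f_M$. The bonds with a bad end in $5B_i$ thus have energy at most $CM^{\bar p-1}\e^{-1}\int_{B_i}f_M$. The other bonds are unchanged and satisfy $\phi_\xi(\el)\le C_j\Phi(|\el|)$. This proves (i) and both energy bounds. In case (ii), $\int|\nabla(u_n-v_n)|^p=O(\e)$ and $u_n=v_n$ outside a set of measure $O(\e)$. The Sobolev--Poincar\'e and H\"older inequalities then give $\int_K|u_n-v_n|^p=o(\e)$.
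\end{proof}

\subsection{Lorentz boosts}
On $\R^N\times\R^N$ consider the form $\QQ(a,b):=|a|^2-|b|^2$. For a linear map $A=(A^1,A^2)\colon\R^N\to\R^N\times\R^N$ and $s=\pm1$ let
\[
\delta_s(A):=\begin{cases}\min\{1,\dist(A^2(A^1)^{-1},O_s)\}&\text{if }\det A^1>0,\\1&\text{otherwise,}\end{cases}
\]
and set $\vol(A):=\sqrt{\det A^TA}$ and $W_s(A):=\delta_s(A)^p\vol(A)$. Thus $W_s$ is the elastic energy density of a parametrised graph. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Let $A_t$, $t\in[0,1]$, be a continuous path of injective maps with $|\QQ(A_te)|\le\sigma|A_te|^2$ for all $e$, where $\sigma\le1/2$. If $\delta_s(A_0)<1$, then $\delta_s(A_1)\le C\sigma$.
\end{itemize}
Indeed, both blocks stay invertible, so their determinants keep their signs, and the singular values of $A_t^2(A_t^1)^{-1}$ are $1+O(\sigma)$.

Let $P$ be the orthogonal projection onto a subspace $V\subset\R^N$ of codimension $k\in\{0,1\}$, and let $0<\kappa\le1$. The \emph{boost} $L_{V,\kappa}$ is the linear map of $\R^N\times\R^N$ that preserves $P(a+b)$, multiplies $P(a-b)$ by $\kappa$, and multiplies $(I-P)a$ and $(I-P)b$ by $\sqrt\kappa$. It multiplies $\QQ$ by $\kappa$.

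\begin{lemma}\label{lem:boost}
\textup{(i)} For $L=L_{V,\kappa}$ and every $A$,
\[
\vol(LA)\le\kappa^{k/2}\vol(A),\qquad W_s(LA)\le C\kappa^{k/2+1-p}\,W_s(A).
\]
\textup{(ii)} Let $L_t$ be a continuous path of linear maps with $L_0=\mathrm{id}$, $|L_t|+|L_t^{-1}|\le C$, and $|\QQ(L_tv)-\QQ(v)|\le m|v|^2$ for all $v$. Then $W_s(L_1A)\le C\big(W_s(A)+m^p\vol(A)\big)$.
\end{lemma}

\begin{proof}
Part (ii) is trivial if $\delta_s(A)+m\ge c$, and follows from $(*)$ otherwise.

The singular values of $L$ are at most one, and all but $N-k$ of them are at most $\sqrt\kappa$. So $L$ has norm at most $\kappa^{k/2}$ on $N$-vectors. This gives the first inequality in (i), and also the second if $\delta_s(A)=1$. Otherwise we may assume $A=(I,F)$, with $d:=\delta_s(A)=|F-Q|<1$ and $Q\in O_s$. Set $A_t:=(I,Q+t(F-Q))$ and
\[
a_0:=\min\{|e+Qe|:\ e\in V,\ |e|=1\},\qquad a^2:=a_0^2+\kappa .
\]
Since $\QQ$ vanishes on the image of $LA_0$, its volume is $2^{N/2}$ times the absolute determinant of its first block. This determinant is $\kappa^{k/2}$ times that of $\frac12P(I+Q)P+O(\kappa)$ on $V$. If $e$ attains $a_0$, then $|e+Q^Te|=a_0$ and $e\cdot(e+Qe)=a_0^2/2$. In an orthonormal basis of $V$ starting with $e$, the matrix therefore has first row and column $O(a)$ and first entry $O(a^2)$. Hence $\vol(LA_0)\le C\kappa^{k/2}a^2$, and by the bound on $N$-vectors
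\begin{equation}\label{vol}
\vol(LA)\le C\kappa^{k/2}(a^2+d).
\end{equation}

For every unit vector $e\in\R^N$ we have
\[
|P(e+Qe)|+|(I-P)e|+|(I-P)Qe|\ge ca_0 ,
\]
as one sees by comparing $e$ with $Pe/|Pe|$. Thus $|LA_te|\ge c\sqrt\kappa\,(a_0-Cd)$. Also $|LA_te|\ge\kappa$. If $d\le ca^2$, these two bounds give $|LA_te|^2\ge c\kappa a^2$, while $|\QQ(LA_te)|\le C\kappa d$. We apply $(*)$ to the path that first joins $A_0$ to $LA_0$ by varying $\kappa$, and then follows $LA_t$. It yields $\delta_s(LA)\le Cd/a^2$. In all cases, by \eqref{vol},
\[
W_s(LA)\le C\kappa^{k/2}(a^2+d)\min\{1,d/a^2\}^p\le C\kappa^{k/2}a^{2-2p}d^p ,
\]
and $a^2\ge\kappa$.
\end{proof}

\subsection{Deformation of the graph}
Fix $R\ge20$ and $j\in\mathbb N$, and let
\[
K:=(-R,R)^{N-1}\times(-6,6),\qquad F_R:=[-R+2,R-2]^{N-1}\times[-4,4].
\]
We apply Lemma \ref{lem:trunc} to the maps of Proposition \ref{prop:opt}, with $K':=K+(-1,1)^N$. By Lemma \ref{lem:near} we obtain $C_j$-Lipschitz maps $v=v_n$ such that $w:=v-u_0$ tends to zero uniformly in $K$ and, for large $n$,
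\begin{equation}\label{hyp}
\begin{gathered}
\mu[v](K)\le(1+C/j)\,g\,(2R+2)^{N-1},\qquad\int_K\Xi[w]^p\,dx=o(\e),\\
\frac1\e\int_{F_R\setminus K_1}d^p\,dx+|Ds|(F_R\setminus K_1)\le CR^{N-2}.
\end{gathered}
\end{equation}
Here $d$ and $s$ refer to $v$, and $K_i:=[-R+10-i,R-10+i]^{N-1}\times[-i/6,i/6]$ for $i=1,2,3$.

\begin{proposition}\label{prop:taper}
Let $p<p_*$. For large $n$ there is a lattice map $\bar u$, equal to $v$ at the lattice points of $K_2$ and to $u_0$ at those outside $F_R$, such that the bonds starting in $K'$ and having an end outside $K_2$ satisfy $\e^{N-1}\sum\Phi(|\el|)\le C_jR^{N-2}$.
\end{proposition}

\begin{proof}
Constants may depend on $j$, but not on $R$ or $n$. The inequality $p<p_*$ is equivalent to $(2p-1)(2p-3)<2p+1$. So we can fix $\gamma\in(0,1)$, slightly larger than $\frac{2p-1}{2p+1}$, such that
\begin{equation}\label{gamma}
\gamma(2p-3)<1,\quad2p(1-\gamma)-\gamma<1,\quad\gamma(p-1)<1,\quad p(1-\gamma)<1 .
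\end{equation}

\emph{Step 1: the new graph.}
Let $\lambda_0$ be smooth and nondecreasing, with $\lambda_0(t)=t$ for $t\le1/2$ and $\lambda_0(t)=1$ for $t\ge1$. Let $f$ be the mollification at scale $1/2$ of the distance from $[-R+5,R-5]^{N-1}$. For $\rho\in(1,2)$ and $h\in(2,3)$, to be chosen, set
\[
\lambda(y):=\lambda_0(\rho-f(y)),\qquad\psi(\xi):=h\lambda(\xi')-|\xi_N|,\qquad O:=\{\psi>0\}\subset F_R .
\]
The set $O$ is connected, and $\lambda$ has bounded first and second derivatives. Let $\pi_t$ be a smooth function with $|\pi_t|\le2t$ and $|\pi_t'|\le C$, equal to the identity on $[-t,t]$ and locally constant outside $[-2t,2t]$; it acts on vectors componentwise. Fix small constants $c_0\ll c_1\ll1$.

For $x\in K$ let $y:=(x'+v'(x))/2$ and $z:=(x'-v'(x))/2$. Where $\lambda=\lambda(y)>0$ we define
\begin{gather*}
\chi:=\lambda^\gamma,\quad\zeta:=\frac{\chi^2z}\lambda,\quad\alpha:=\frac{\chi x_N}\lambda,\quad\beta:=\frac{\chi w_N}\lambda,\quad\bar\zeta:=\pi_{c_0}(\zeta),\quad\bar\beta:=\pi_{c_0}(\beta),\\
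Y:=\Big(y,\ \lambda\big(|\alpha|+\tfrac12\bar\beta\big)\Big),\qquad
Z:=\lambda\Big(\bar\zeta+\tfrac\gamma4\bar\beta(2|\alpha|+\bar\beta)\nabla\lambda,\ -\tfrac12\bar\beta\Big),
\end{gather*}
and $\ell:=\lambda_0(h-Y_N/\lambda)$. On $D:=\{x\in K:\lambda>0,\ \ell>0\}$ we set
\[
\hat Z:=\lambda\ell\,\pi_{c_1}\big(\ell^{\gamma-1}Z/\lambda\big),\qquad U:=Y-\hat Z,\qquad
X:=\begin{cases}Y+\hat Z&\text{if }x_N\ge0,\\J(Y+\hat Z)&\text{if }x_N<0.\end{cases}
\]

In $D$ we have $|\alpha|\le4$, hence $D\subset F_R$, and $|Z|\le Cc_0\lambda$. Where $\ell<1$ we have $|\alpha|\ge1/2$. Where $\ell=1$ we have $\hat Z=Z$ and $X_N=\lambda\alpha$. So $X$ is locally Lipschitz also across $\Pi$, and
\begin{equation}\label{disp}
U-u_0(X)=-2\hat Z .
\end{equation}
Since $\psi(Y)$ is comparable to $\lambda\ell$ and $|\hat Z|\le Cc_1\lambda\ell$, also $\psi(X)$ is comparable to $\lambda\ell$. Thus $X\colon D\to O$ is proper. If $x\in K_3$ or $X(x)\in K_3$, then $\lambda=\ell=1$ and no truncation is active, so that $(X,U)=(x,v(x))$. In particular $X$ has degree one.

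We can write $(X,U)=((y,0),(y,0))+\lambda\,G(y,\bar\zeta,\alpha,\bar\beta)$, where $G$ and its gradient are bounded; here we use that $r\pi_t'(r)$ is bounded. For the same reason, each of $\lambda\nabla\bar\zeta$, $\lambda\nabla\alpha$, and $\lambda\nabla\bar\beta$ has the form $O(\chi)+O(1)\nabla y$. Hence $A:=(\nabla X,\nabla U)$ is bounded, and it is $O(\chi)$ on the kernel of $\nabla y$, which is nontrivial. Therefore
\begin{equation}\label{volA}
|A|\le C,\qquad\vol(A)\le C\chi .
\end{equation}

\emph{Step 2: its elastic energy.}
Let $m:=|\zeta|+|\beta|(|\alpha|+|\beta|)$, and note that $m\le C\lambda^{2\gamma-2}\,\Xi[w]$ and that $|Z|\le C\lambda m$ where $\ell<1$. We claim that
\begin{equation}\label{Wbound}
W_s(A)\le C\ell^{\gamma(1-p)}\chi^{3-2p}d^p+C\mathcal M,\qquad\mathcal M:=\big(\ell^{\gamma(1-p)}+\ell^{(\gamma-1)p}\big)\chi m^p .
\end{equation}
Where a truncation is active we have $\ell^{\gamma-1}m\ge c$, and \eqref{volA} suffices. Elsewhere $(X,U)$ is obtained from $(x,v)$ by two maps of $\R^N\times\R^N$. In the coordinates $(y,z,x_N,v_N)$, in which $\QQ=4\,dy\cdot dz+dx_N^2-dv_N^2$, the first one is
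\[
(y,z,x_N,v_N)\mapsto\big(y,\ \chi^2z+\tfrac14\Delta\,\chi\nabla\chi,\ \chi x_N,\ \chi v_N\big),\qquad\Delta:=v_N^2-x_N^2 .
\]
Its differential is the boost $L_{\Pi,\chi^2}$ followed by
\begin{multline*}
(a_1,a_2,a_3,a_4)\mapsto\big(a_1,\ a_2+Ta_1+\tfrac12(v_Na_4-x_Na_3)\nabla\chi,\\
a_3+x_N\nabla\chi\cdot a_1,\ a_4+v_N\nabla\chi\cdot a_1\big),
\end{multline*}
where $T:=2\chi z\otimes\nabla\chi+\frac14\Delta\nabla(\chi\nabla\chi)$. This map is unipotent with bounded entries. The mixed terms cancel, and it changes $\QQ$ by
\[
4a_1\cdot Ta_1-\Delta(\nabla\chi\cdot a_1)^2=O(m)|a_1|^2 ,
\]
because $\chi^2|\Delta|/\lambda^2\le2m$. Multiplying $T$ and $\nabla\chi$ by $t\in[0,1]$ joins it to the identity with the same bounds. By Lemma \ref{lem:boost}, after the first map the volume is at most $C\chi$, and $W_s$ is at most $C(\chi^{3-2p}d^p+\chi m^p)$.

The second map acts only where $\ell<1$. Reflecting $x$ and $X$ by $J$ if necessary, we may assume $x_N>0$. The map is then $(Y,Z)\mapsto(Y,\omega Z)$, where $\omega:=\ell^\gamma$ is a function of $Y$ and $\QQ=4\,dY\cdot dZ$. Its differential is the boost $L_{\R^N,\omega}$ followed by the shear $(a_1,a_2)\mapsto(a_1,a_2+(\nabla\omega\cdot a_1)Z)$. Moreover
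\[
|Z||\nabla\omega|\le C\ell^{\gamma-1}|Z|/\lambda\le C\min\{1,\ell^{\gamma-1}m\}.
\]
A second application of Lemma \ref{lem:boost} proves \eqref{Wbound}.

For fixed $x$, we average the right-hand side of \eqref{Wbound} first over $h$ and then over $\rho$. Note that $Y_N/\lambda$ does not depend on $h$, and $y$ does not depend on $\rho$. By \eqref{gamma}, all the powers of $\ell$ and $\lambda$ that occur are integrable. In view of \eqref{hyp}, we can choose $\rho$ and $h$ so that
\begin{equation}\label{total}
\int_{D\setminus K_1}\big(W_s(A)+\mathcal M\big)\,dx\le C\e R^{N-2}.
\end{equation}

\emph{Step 3: from the graph to a function.}
On $O$ let $\hat u:=X_*U$, $\hat s:=\sgn X_*s$, and $\hat d:=\dist(\nabla\hat u,O_{\hat s})$. Note that $X_*s$ takes odd integer values and that $\hat u=v$ in $K_3$. Call $x\in D\setminus K_1$ bad if $\delta_s(A(x))=1$, and let $D_b$ be the set of points having the same image under $X$ as a bad point. At points that are not bad we have $0<\vol(A)\le C\det\nabla X$. Since the degree is one, in almost every fibre they outnumber the bad points by at most one. By the area formula,
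\begin{equation}\label{bad}
\int_{D_b}\vol(A)\,dx\le C\int_{D\setminus K_1}W_s(A)\,dx .
\end{equation}
Almost every point of $O\setminus K_1$ outside $X(D_b)$ has exactly one preimage, and there $\hat d=\delta_s(A)$ by \eqref{push1}. The entries of $\nabla U\adj\nabla X$ are minors of $A$. Hence \eqref{bad} bounds the measure of $X(D_b)$, the mass of $D\hat u$ on it, and the singular part of $D\hat u$. Using also \eqref{push2} and \eqref{hyp}, we obtain
\begin{equation}\label{bulk}
\int_{O\setminus K_1}\Phi(\hat d)\,d\xi+|D^s\hat u|(O\setminus K_1)+\e|D\hat s|(O\setminus K_1)\le C\e R^{N-2}.
\end{equation}

Let $O_\e$ be the set of points of $O$ within distance $C\e$ of $\partial O$. On $X^{-1}(O_\e)$ we have $\lambda\ell\le C\e$, hence $|\hat Z|\le C\e$. If $\ell<1$, then also $|\hat Z|\le C\e\ell^{\gamma-1}m$. If $\ell=1$, then $\lambda\le C\e$; so $|X_N|\le C\e$ and $X\notin K_3$, which confines $X$ to a set of measure $C\e R^{N-2}$. Since $\hat u-u_0=-2X_*\hat Z$ by \eqref{disp}, we deduce from \eqref{volA}, \eqref{total}, and \eqref{bad} that
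\begin{equation}\label{collar}
\int_{O_\e}\Phi(|\hat u-u_0|/\e)\,d\xi\le C\e R^{N-2}.
\end{equation}

\emph{Step 4: from the function to a lattice map.}
Let $\bar u:=v$ at the lattice points of $K_2$. At any other lattice point $x$, let $\bar u(x)$ be the mean of $\hat u$ over $B_\e(x)$ if this ball lies in $O$, and $u_0(x)$ otherwise. Consider a bond starting at $x$ with an end outside $K_2$, and let $B:=B_{C\e}(x)$ with $C$ large. If $B\subset O$, then
\[
\Phi(|\el|)\le C\e^{-N}\Big(\int_B\Phi(\hat d)\,d\xi+|D^s\hat u|(B)+\e|D\hat s|(B)\Big).
\]
This follows from Jensen's inequality combined with Lemma \ref{lem:rig} if $|D\hat s|(B)\le c\e^{N-1}$, and with the Poincar\'e inequality otherwise. For an end in $K_2$ we also use that the nodal values of a piecewise affine map are controlled by its local $L^1$ norm. If $B\not\subset O$, comparison with $u_0$ gives
\[
\Phi(|\el|)\le C\e^{-N}\int_{B\cap O}\Phi(|\hat u-u_0|/\e)\,d\xi+C\,1_{\{|x_N|\le C\e\}},
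\]
and the last term occurs for at most $C\e^{1-N}R^{N-2}$ bonds starting in $K'$. Summing and using \eqref{bulk} and \eqref{collar}, we conclude.
\end{proof}

\subsection{The planar case}
For $N=2$ one can cut along lines that stay away from pleats, as in \cite{CS}, and no restriction on $p$ is needed.

\begin{proposition}\label{prop:plane}
Let $N=2$ and let $u=u_n$ be as in Proposition \ref{prop:opt}. For large $n$ there are a rectangle $P\subset F_R$ and a lattice map $\bar u$, equal to $u$ near $P$ and to $u_0$ at the lattice points outside $F_R$, such that the bonds starting in $K'\setminus P$ satisfy $\e\sum|\el|^p\le C$, with $C$ independent of $R$.
\end{proposition}

\begin{proof}
Let $q^\pm\to(\pm(R-4),0)$ be as in Proposition \ref{prop:opt}(c). By (a) and the maximal theorem, there are $h^\pm\in(1,2)$ such that $\mu_n(K\cap\{|x_2\mp h^\pm|<r\})=o(1)r$ for all $r\le1/2$. Let $P:=[q_1^-,q_1^+]\times[-h^-,h^+]$, let $S_r$ be the $r$-neighbourhood of $\partial P$, and let $\varrho(x):=\min\{1,|x-q^+|,|x-q^-|\}$. Fix a dyadic $r_0$ comparable to $\e^{2/3}$. By \eqref{col},
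\begin{equation}\label{strip}
\mu_n(S_r\cap\{\varrho>2r\})=o(1)\,r\qquad\text{for }r_0\le r<1/2 .
\end{equation}
Let $\hat u_0(x):=u_0(x-a(x)e_2)+b(x)$, where $a$ and $b$ are supported in $F_R$, have $C^1$ norm $o(\e^{1/p})$, and are such that $\hat u_0=u(q^\pm)+u_0(\cdot-q^\pm)$ within distance one of the vertical sides of $P$. Put $w:=u-\hat u_0$.

Let $C_1$ be a large constant, let $r_1\ll1/C_1$ be a dyadic constant, and let $r\in[r_0,r_1]$ be dyadic. Consider $x\in S_{2r}$ with $\varrho(x)\ge C_1r$. By \eqref{strip}, Lemma \ref{lem:rig} applies to $B_t(x)\subset B_{2t}(x)$ for all dyadic $t\in[4r,c\varrho(x)]$. At the largest such scale, the gradient of the approximating isometry differs from $\nabla\hat u_0$ by $o(1)(\e/\varrho(x))^{1/p}$, by \eqref{cone} or by (b). Comparing consecutive scales, we get
\[
\frac1r\min_{b_0\in\R^2}\fint_{B_{4r}(x)}|w-b_0|\le C\,\Theta_r(x),\qquad
\Theta_r(x):=\sum_t\fint_{B_{2t}(x)}d+o(1)\Big(\frac\e{\varrho(x)}\Big)^{1/p}.
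\]
By \eqref{coerc} and \eqref{strip}, the $p$-th power of each average has integral $o(\e)r$ over the set of such $x$. So $\int\Theta_r^p\le o(\e)\,r|\log r|^p$.

Let $w_r$ be the mollification of $w$ at scale $r$, multiplied by a cut-off function that vanishes for $\varrho\le C_1r$ and equals one for $\varrho\ge2C_1r$. Set also $w_{r_0/2}:=w$ and $w_{2r_1}:=0$, and let
\[
I_r:=\int_{S_{2r}}\big(|\nabla w_r|^p+|\nabla w_{2r}|^p+r^{-p}|w_r-w_{2r}|^p\big)\,dx .
\]
For $r_0\le r\le r_1$ we have $I_r\le o(\e)\,r|\log r|^p$. This follows from the bound on $\Theta_r$, from \eqref{cone} where the cut-off functions vary, and from (b) when $r=r_1$.

It remains to estimate $I_{r_0/2}$. On a ball $B$ of radius $4r_0$ as above, with approximating isometry $\iota$, \eqref{FJM} and the isoperimetric inequality give
\[
\int_B|\nabla u-\nabla\iota|^p\le C\int_{2B}d^p+Cr_0|Ds|(2B).
\]
Within distance $Cr_0$ of $q^\pm$ we use $|\nabla w|\le C+d$ and \eqref{col}. Together with the Poincar\'e inequality and \eqref{cone}, this yields $I_{r_0/2}\le Cr_0^2+o(\e)=o(\e)$.

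Define $\tilde w$ by interpolating between $w_r$ and $w_{2r}$ with a cut-off function in $\{r<\dist(\cdot,P)<2r\}$, with $\tilde w=w$ near $P$ and $\tilde w=0$ at distance more than $2r_1$. Outside $P$ we have $\int|\nabla\tilde w|^p\le C\sum_rI_r=o(\e)$. The same bound holds for the lattice difference quotients, since $u$ is piecewise affine and all cut-off functions and mollifiers vary on scales at least $cr_0\gg\e$. Outside $P$, the fold of $\hat u_0$ is crossed by at most $C/\e$ bonds starting in $K'$, and the other bonds have elongation $o(\e^{1/p})$ under $\hat u_0$. Hence $\bar u:=\hat u_0+\tilde w$ has the required properties.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:mod}]
Let $\bar u$ be given by Proposition \ref{prop:taper} or Proposition \ref{prop:plane}. We apply Lemma \ref{lem:trunc} to $\bar u$, the second family being the bonds estimated in those propositions. By \eqref{hyp}, respectively Proposition \ref{prop:opt}(a), we obtain lattice maps $b_n$ with
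\[
\limsup_n\mu[b_n](K)\le(1+C/j)^2g\,(2R+2)^{N-1}+C_jR^{N-2}.
\]
By Lemma \ref{lem:trunc}(i) we may take $b_n=u_0$ outside $K_0:=[-R+1,R-1]^{N-1}\times[-5,5]$. Given $\delta>0$, the conditions of Definition \ref{def:att} are met by choosing first $j$ and then $R$ large.
\end{proof}

\begin{remark}
The restriction $p<p_*$ enters only through \eqref{gamma}; for $p\le2$ one may take $\gamma=3/4$. A boost amplifies the strain inside pleats, which bounds $\gamma$ from above, while the cost of varying the boost bounds $\gamma$ from below. We have no reason to believe that $p_*$ is a true threshold. Since Proposition \ref{prop:opt} and Lemma \ref{lem:near} hold for all $p>1$, the only step missing for $N\ge3$ and $p\ge p_*$ is Proposition \ref{prop:taper}.
\end{remark}

\end{document}
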